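\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\HDC}{\textsc{$p$-HDC}}
\newcommand{\Com}{\textsc{$p$-Norm Approval Committee}}
\newcommand{\CS}{\textsc{Closest String}}
\newcommand{\hd}{\mathsf{d}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\par\smallskip\noindent\fbox{\textit{#1}}\ }

\title{Sharper Exact and Approximate Bounds\\ for $p$-Norm Hamming Centroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m$ binary strings and a bound $k$, the \textsc{$p$-Norm Hamming Centroid} problem asks for a string whose vector of Hamming distances to the input has $p$-norm at most $k$. For fixed rational $p>1$, Chen, Hermelin, and Sorge gave an algorithm with exponent $k^{p/(p+1)+\varepsilon}$ and excluded exponent $o(k^{p/(p+1)})$ under the Exponential Time Hypothesis (ETH).

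We improve both bounds to the same function, $\Phi(k)=k^{p/(p+1)}(\log k)^{1/(p+1)}$. The problem can be solved in $2^{O(\Phi(k))}$ time, up to a polynomial factor, and 3-SAT with $N$ clauses reduces to instances with $\Phi(k)=O(N)$. Both statements are unconditional, and under the ETH they determine the optimal exponent up to a constant factor. When the number of ones in the centroid is prescribed, we obtain matching bounds with the larger function $k^{p/(p+1)}\log k$. We also give a deterministic $(1+\varepsilon)$-approximation with exponent $O(1/\varepsilon)$, which answers a question of Chen, Hermelin, and Sorge.
\end{abstract}

\section{Introduction}

A cluster of binary strings is often summarized by a single string, its centroid. In \textsc{Consensus String} the centroid minimizes the sum of the Hamming distances to the cluster, and a majority vote in each column finds it. In \CS{} it minimizes the largest distance, and the problem is NP-hard~\cite{FL}. The $p$-norms of the distance vector interpolate between these two objectives. They also define rules for committee elections, in which the strings are approval ballots~\cite{Siv}.

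Chen, Hermelin, and Sorge~\cite{CHS} showed that the problem is NP-hard for every rational $p>1$. They located the exponent of its running time between $k^{p/(p+1)}$ and $k^{p/(p+1)+\varepsilon}$, where $k$ is the bound on the norm. In this paper we move both ends of this range until they meet.

\paragraph{Problem definition, notations, and conventions.}
We write $\hd(s,s')$ for the Hamming distance, $|s|$ for the number of ones in $s$, $\overline s$ for the complement of $s$, and $\circ$ for concatenation. For a list $S$ of strings, let $\|(x,S)\|_p=(\sum_{s\in S}\hd(x,s)^p)^{1/p}$.
\begin{quote}
\textsc{$p$-Norm Hamming Centroid} (\HDC)\\
\emph{Input:} A list $S$ of strings $s_1,\dots,s_m\in\{0,1\}^n$ and a rational $k>0$.\\
\emph{Question:} Does some $x\in\{0,1\}^n$ satisfy $\|(x,S)\|_p\le k$?
\end{quote}
In \Com{} we also get an integer $t$ and require $|x|=t$. The minimum of $\|(x,S)\|_p$ over all $x$ is denoted by $\OPT$, and a string attaining it is an \emph{optimal centroid}.

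The rational $p>1$ is fixed, and hidden constants may depend on it. The notation $O^*$ hides factors polynomial in the input size $|I|$. We let $\log x$ stand for $\log_2\max\{x,2\}$ and put
\[
\Phi(k)=(k^p\log k)^{1/(p+1)},\qquad \rho=k/m^{1/p}.
\]
We call $\rho$ the \emph{average radius}. All algorithms are deterministic, and their running times count bit operations.

\paragraph{Our contributions.}
The main result has two halves: \HDC{} can be solved in $O^*(2^{O(\Phi(k))})$ time (Theorem~\ref{thm:main}), and 3-SAT with $N$ clauses reduces in polynomial time to instances with $\Phi(k)=O(N)$ (Theorem~\ref{thm:hard}). Under the ETH, the optimal exponent is therefore $\Theta(\Phi(k))$. The table compares our bounds with the previous ones.
\begin{center}
\begin{tabular}{lll}
\toprule
 & \cite{CHS} & This paper\\
\midrule
Exponent of the algorithm & $k^{p/(p+1)+\varepsilon}$ & $O(\Phi(k))$\\
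Value of $k^p$ that encodes $N$ clauses & $O(N^{p+1})$ & $O(N^{p+1}/\log N)$\\
\quad for \Com{} & $O(N^{p+1})$ & $O((N/\log N)^{p+1})$\\
Candidate centroids at average radius $\rho\ge1$ & $O^*(k^{O(\rho)})$ & $2^{O(\rho)}$\\
Polynomial-time approximation factor & $2$ & $1+\varepsilon$\\
\bottomrule
\end{tabular}
\end{center}

The main new ingredient is a structural fact. If an optimal centroid differs from the majority string in $r$ columns, then these columns belong to an explicit set of only $O(r(\rho/r)^p)$ columns. This gives a list of $2^{O(\rho)}$ candidates (Theorem~\ref{thm:list}). Combined with a rounding argument, the same list gives a $(1+\varepsilon)$-approximation in $O^*(2^{O(1/\varepsilon)})$ time (Theorem~\ref{thm:eptas}). The existence of a PTAS was left open in~\cite{CHS}. Proposition~\ref{prop:apxhard} limits further improvements in the dependence on $\varepsilon$.

For \Com{} our algorithm and our reduction also meet, but at $k^{p/(p+1)}\log k$ (Theorem~\ref{thm:comhard} and Proposition~\ref{prop:comalg}).

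The status of the ETH calls for a comment. Preprints from October 2026 claim to refute it; see~\cite[Section~2.5]{Gas} and~\cite{KPSXZ}. We have not verified these claims, and none of our proofs depends on their outcome. If they are correct, then lower bounds that assume the ETH become vacuous, here and in~\cite{CHS}, and our results do not show that $\Phi(k)$ is optimal. For this reason we state the hardness results as explicit reductions, which transfer any running time. Moreover, Theorem~\ref{thm:hard} applies to arbitrary dense systems of $O(N/\log N)$ linear equations with 0/1 coefficients in $N$ binary unknowns. We know no encoding of such systems by 3-CNF formulas with $O(N)$ variables.

\paragraph{Related work.}
The closest work is~\cite{CHS}, and we know of no later improvement of its bounds in terms of $k$. From it we take the use of complementary pairs of strings, the dynamic program over distance vectors, and the case distinction on $m$. Balancing the two algorithms of~\cite{CHS} at $m=k^{p/(p+1)}$ gives the exponent $O(k^{p/(p+1)}\log k)$. Theorem~\ref{thm:list} is what lets us go below this.

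Binary \CS{} with radius $k$ can be solved in $O^*(2^{O(k)})$ time~\cite{MS}, and in randomized $O^*(4^k)$ time~\cite{FH}. These algorithms use that every input string is close to the solution, which fails for finite $p$. \CS{} has a PTAS~\cite{LMW}, but no efficient PTAS unless FPT${}={}$W[1]~\cite{CLPPS}. Theorem~\ref{thm:eptas} thus separates finite $p$ from $p=\infty$. Rounding when the optimum is large and searching when it is small is the strategy of~\cite{LMW}. For committees with $p=\infty$, the ETH excludes exponent $o(k\log k)$~\cite{CKSS}.

Compressing 3-SAT into $O(N/\log N)$ linear equations by detecting matrices is due to Knop, Pilipczuk, and Wrochna~\cite{KPW}, and Lemma~\ref{lem:compress} is a blockwise version of their argument. Their theorem has been transferred to \CS{} parameterized by $m$~\cite{SSF}; see also~\cite{RW}. Grouping logarithmically many variables, as in Theorem~\ref{thm:comhard}, is a standard device~\cite{LMS}. The use of Hadamard matrices in Proposition~\ref{prop:apxhard} follows Charikar, Newman, and Nikolov~\cite{CNN}.

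\section{Hardness for the $p$-norm of Hamming distance vectors}

All our reductions follow one plan. We build $m$ strings such that the distances from any admissible centroid sum to at least $mL$. By convexity, the norm is then as small as $m^{1/p}L$ only if every distance equals $L$. Each string therefore checks one linear equation, and we make $k$ small by using few equations.

\begin{lemma}\label{lem:convex}
There is a constant $\kappa\in(0,1]$ such that the following holds for all positive integers $m$ and $L$. Call a vector $\delta\in\mathbb Z_{\ge0}^m$ \emph{large} if $\sum_i\delta_i\ge mL$.
\begin{enumerate}
\item[(1)] Every large $\delta$ satisfies $\sum_i\delta_i^p\ge L^p\bigl(m+\kappa\sum_i\min\{(\delta_i/L-1)^2,1\}\bigr)$.
\item[(2)] In time polynomial in $m$ and $L$ one can compute a rational $k=\Theta(m^{1/p}L)$ such that a large $\delta$ has $\|\delta\|_p\le k$ if and only if $\delta=(L,\dots,L)$.
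\end{enumerate}
\end{lemma}

\begin{proof}
The function $f(x)=x^p-1-p(x-1)$ is positive on $[0,\infty)\setminus\{1\}$ and increasing on $[1,\infty)$. Also, $f(x)/(x-1)^2\to p(p-1)/2$ as $x\to1$. By compactness of $[0,2]$, there is $\kappa\in(0,1]$ with $f(x)\ge\kappa\min\{(x-1)^2,1\}$ for all $x\ge0$. Summing over $x=\delta_i/L$ gives~(1).

By (1), a large $\delta\ne(L,\dots,L)$ has $\sum_i\delta_i^p\ge L^p(m+\kappa/L^2)$. For (2), choose $k$ with $mL^p\le k^p<L^p(m+\kappa/L^2)$. The admissible interval has at least inverse polynomial length, so bisection finds such a $k$.
\end{proof}

A \emph{0/1 system} consists of equations $\langle c_i,y\rangle=\gamma_i$, $1\le i\le h$, in unknowns $y\in\{0,1\}^{\hat n}$, where $c_i\in\{0,1\}^{\hat n}$ and $\gamma_i\in\{0,\dots,|c_i|\}$. A column is \emph{private} to a string if no other string has a one in it and this string does.

\begin{lemma}\label{lem:strings}
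Given a 0/1 system, let $m=2h$ and $L=2\hat n+1$. In polynomial time one can construct distinct strings $s_1,s_1',\dots,s_h,s_h'$ such that the following holds for every $x=y\circ y'\circ z$ of the same length with $y,y'\in\{0,1\}^{\hat n}$.
\begin{enumerate}
\item[(1)] The $m$ distances from $x$ sum to $mL+(m-2)|z|$.
\item[(2)] If $|z|=0$, then $\hd(x,s_i)=L+u_i$ and $\hd(x,s_i')=L-u_i$, where
\[
u_i=(|y|+|y'|-\hat n)-2(\langle c_i,y\rangle-\gamma_i)\quad\text{and}\quad |u_i|<L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b_i=c_i\circ 0^{\hat n}$ and $\tau_i=\hat n+|c_i|-2\gamma_i\in[0,2\hat n]$. The string $s_i$ begins with $b_i$, and $s_i'$ begins with $\overline{b_i}$. Append $L-\tau_i$ columns private to $s_i$ and $\tau_i+1$ columns private to $s_i'$. Every string gets a private column, so the strings are distinct.

We have $\hd(y\circ y',b_i)=|y|+|y'|+|c_i|-2\langle c_i,y\rangle=\tau_i+u_i$. This lies in $[0,2\hat n]$, so $|u_i|<L$. The distance to $\overline{b_i}$ is $2\hat n-\tau_i-u_i$. Adding the private columns gives (2), and hence (1) for $|z|=0$. Each one in $z$ lowers one distance by one and raises the other $m-1$ distances by one.
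\end{proof}

Next we turn formulas into 0/1 systems. Let $\varphi$ be a 3-CNF formula with $N$ clauses, each with one to three literals over distinct variables. After increasing $N$ by a constant factor, we may assume that every variable occurs in at most $\Delta$ clauses, for an absolute constant $\Delta$~\cite{Tov}. The \emph{basic system} of $\varphi$ has an unknown $y_\ell$ for each literal $\ell$ and two unknowns $y_{C,1},y_{C,2}$ for each clause $C$. Its equations are
\[
y_v+y_{\neg v}=1\quad\text{for each variable }v,\qquad
y_{C,1}+y_{C,2}+\sum_{\ell\in C}y_\ell=3\quad\text{for each clause }C.
\]
It is solvable if and only if $\varphi$ is satisfiable. It has $\Theta(N)$ unknowns and at most $4N$ equations. Each equation has at most five unknowns, and each unknown occurs in at most $\Delta+1$ equations. Greedy coloring therefore splits the equations into $\chi=5\Delta+1$ \emph{classes} such that no two equations of a class share an unknown. In particular, a sum of distinct equations from one class is again an equation of a 0/1 system.

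We use the following theorem of Lindstr\"om~\cite{Lin}, in the form stated in~\cite[Section~2.1]{KPW}. For every fixed $q$ and every $B$, one can compute in time polynomial in $B$ a 0/1 matrix with $B$ columns and $O(B/\log B)$ rows that is injective on $\{0,\dots,q-1\}^B$.

\begin{lemma}\label{lem:compress}
Given a 3-CNF formula with $N$ clauses, one can compute in polynomial time a 0/1 system with $\Theta(N)$ unknowns and $O(N/\log N)$ equations that is solvable if and only if the formula is satisfiable. Each unknown occurs in $O(\sqrt N)$ equations and shares an equation with $O(\sqrt N)$ other unknowns.
\end{lemma}

\begin{proof}
Let $B=\lceil\sqrt N\rceil$, and let $M$ be Lindstr\"om's matrix for $q=6$. Cut each class of the basic system into blocks of $B$ equations, filling the last block with copies of $0=0$. There are $O(\sqrt N)$ blocks. Replace each block $Ay=\gamma$ by $MAy=M\gamma$. Both $Ay$ and $\gamma$ lie in $\{0,\dots,5\}^B$, so the solutions do not change. The result is a 0/1 system with $O(\sqrt N\cdot B/\log B)=O(N/\log N)$ equations. For the last claim, note that an unknown occurs in at most $\Delta+1$ blocks. Each block involves at most $5B$ unknowns and yields $O(B)$ equations.
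\end{proof}

\begin{theorem}\label{thm:hard}
Fix a rational $p>1$. Each of the following can be transformed in polynomial time into an equivalent instance of \HDC{} with distinct strings and $k^p=O(N^{p+1}/\log N)$, and hence with $\Phi(k)=O(N)$:
\begin{enumerate}
\item[(1)] a 0/1 system with $O(N)$ unknowns and $O(N/\log N)$ equations;
\item[(2)] a 3-CNF formula with $N$ clauses.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:compress} it suffices to treat (1). We may assume that there is at least one equation.

\step{Construction.} Add the equation $0=0$ with index $0$. Apply Lemma~\ref{lem:strings}, and choose $k$ by Lemma~\ref{lem:convex}(2). Then $4\le m=O(N/\log N)$ and $L=O(N)$, so $k^p=O(mL^p)=O(N^{p+1}/\log N)$.

\step{Correctness.} By Lemma~\ref{lem:strings}(1), the distance vector of every string is large. So $x=y\circ y'\circ z$ is a solution if and only if all its distances equal $L$. This happens if and only if $|z|=0$ and all $u_i$ vanish. The condition $u_0=0$ says that $|y|+|y'|=\hat n$. Given this, the other conditions say that $y$ solves the system. Finally, every $y$ can be extended to satisfy $|z|=u_0=0$, by taking $y'=\overline y$.
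\end{proof}

By the sparsification lemma~\cite{IPZ}, the ETH is equivalent to the absence of a $2^{o(N)}$-time algorithm for 3-SAT with $N$ clauses. We obtain the following.

\begin{corollary}\label{cor:transfer}
Let $T$ be nondecreasing. An $O^*(2^{T(\Phi(k))})$-time algorithm for \HDC{} solves the problems (1) and (2) of Theorem~\ref{thm:hard} in $O^*(2^{T(O(N))})$ time. In particular, exponent $o(\Phi(k))$ is impossible under the ETH, and exponent $O(k^{p/(p+1)})$ would solve both problems in $2^{O(N/(\log N)^{1/(p+1)})}$ time.
\end{corollary}

When the number of ones is prescribed, a single one can select an assignment to $\Theta(\log N)$ unknowns. This reduces $L$ as well as $m$.

\begin{theorem}\label{thm:comhard}
Fix a rational $p>1$. A 3-CNF formula with $N$ clauses can be transformed in polynomial time into an equivalent instance of \Com{} with $k^{p/(p+1)}=O(N/\log N)$. Hence exponent $o(k^{p/(p+1)}\log k)$ is impossible under the ETH.
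\end{theorem}

\begin{proof}
We call the columns \emph{candidates} and the strings \emph{voters}, and we identify a string with its set of ones. We may assume that $N$ is large.

\step{Construction.} Take the system of Lemma~\ref{lem:compress}, with $h$ equations. Color its unknowns greedily with $O(\sqrt N)$ colors so that unknowns sharing an equation get different colors. Cut each color class into as few groups as possible of size at most $\lfloor(\log N)/4\rfloor$. This gives $t=\Theta(N/\log N)$ groups $G_j$, which we index by $j\in\mathbb Z/t\mathbb Z$. Each equation contains at most one unknown of each group. Let $w_j$ be the number of equations that meet $G_j$, and let $W=1+\max_jw_j$. Then $W=O(\sqrt N\log N)$, so $W\le t$.

The committee size is $t$. There is a \emph{main candidate} $(j,\sigma)$ for each group $G_j$ and each assignment $\sigma\in\{0,1\}^{G_j}$, so there are at most $N^{1/4}$ per group. The voters come in three kinds, and each voter $v$ has a \emph{target} $\tau_v$.
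\begin{itemize}
\item For each $j$, a group voter approves all candidates $(j,\sigma)$. Its target is $1$.
\item For each equation $i$ and each $\beta\in\{0,1\}$, the voter $(i,\beta)$ approves $(j,\sigma)$ if equation $i$ contains an unknown of $G_j$ to which $\sigma$ assigns $\beta$. The target is $\gamma_i$ for $\beta=1$ and $|c_i|-\gamma_i$ for $\beta=0$.
\item There are $t$ filler voters, indexed by $\mathbb Z/t\mathbb Z$. All candidates $(j,\sigma)$ are approved by the filler voters $j,j+1,\dots,j+W-w_j-1$. The target of a filler voter is the number of groups whose candidates it approves, which is at most $W$.
\end{itemize}
Each main candidate is approved by exactly $1+w_j+(W-w_j)=W+1\ge2$ voters. Since $\sum_i|c_i|=\sum_jw_j$, the targets sum to $t(W+1)$.

Let $\alpha_v$ be the number of main candidates that $v$ approves. Then $\alpha_v=O(N^{3/4}\log N)$, so $\alpha_v\le t$. Give $v$ another $t+1+2\tau_v-\alpha_v$ private candidates, so that its string $s_v$ has $|s_v|=t+1+2\tau_v$. Let $m=2t+2h$ and $L=2t+1$, and choose $k$ by Lemma~\ref{lem:convex}(2). Both $m$ and $L$ are $O(N/\log N)$, which gives the bound on $k$.

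\step{Correctness.} For a committee $X$ of size $t$ we have
\[
\hd(X,s_v)=L+2(\tau_v-|X\cap s_v|).
\]
No candidate has more than $W+1$ approvals, so $\sum_v|X\cap s_v|\le t(W+1)=\sum_v\tau_v$. The distance vector is thus large, and $X$ is a solution if and only if $|X\cap s_v|=\tau_v$ for all $v$.

A solution of the system selects one main candidate per group, and this committee meets all targets. Conversely, let $X$ meet all targets. Then it collects $t(W+1)$ approvals, so it contains only main candidates. By the group voters, it contains exactly one per group and thus defines an assignment $y$. By the voters $(i,1)$, this assignment solves the system.
\end{proof}

Our last reduction concerns approximation. It starts from the nearly linear PCP theorem~\cite{Din}, combined with the occurrence reduction of~\cite{PY}. These give constants $\Delta$ and $\eta>0$ and a polynomial-time map with the following properties. It turns a 3-CNF formula with $N_0$ clauses into an equisatisfiable one with $N\le N_0(\log N_0)^{O(1)}$ clauses, in which each variable occurs at most $\Delta$ times. If the new formula is unsatisfiable, then every assignment violates at least $\eta N$ of its clauses.

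\begin{proposition}\label{prop:apxhard}
Let $T$ be nondecreasing. If $\OPT$ can be approximated within $1+\varepsilon$ in $O^*(2^{T(1/\varepsilon)})$ time, then 3-SAT with $N_0$ clauses can be solved in $O^*(2^{T(N_0(\log N_0)^{O(1)})})$ time.
\end{proposition}

\begin{proof}
Take the basic system of the new formula. Let $\nu$ be the least power of two with $\nu\ge4N$, and let $H$ be the $\nu\times\nu$ Sylvester--Hadamard matrix. Fill each class up to $\nu$ equations with copies of $0=0$. For each class and each row of $H$, form two equations: the sum of the equations at the $+1$ entries of the row, and the sum of those at the $-1$ entries. Apply Lemma~\ref{lem:strings} to these $2\chi\nu$ equations, so that $m=4\chi\nu$ and $L=\Theta(N)$. If the formula is satisfiable, then $\OPT\le m^{1/p}L$, as before.

Suppose that it is unsatisfiable, and consider $x=y\circ y'\circ z$. If $|z|\ge1$, then the mean distance is at least $L+1/2$, and so $\|(x,S)\|_p\ge m^{1/p}(L+1/2)$. Now let $|z|=0$, and let $e$ be the vector of residuals of $y$ in the basic system. If the assignment $v\mapsto y_v$ violates a clause, then $y$ violates the equation of this clause or of one of its variables. Hence $\|e\|_2^2\ge\eta N/\Delta$.

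Let $e'$ be the part of $e$ belonging to one class. The two equations formed from row $j$ of $H$ have values $u_+,u_-$ with $u_+-u_-=-2(He')_j$. Thus $u_+^2+u_-^2\ge2(He')_j^2$. Summing over rows and classes gives $\sum_iu_i^2\ge2\nu\|e\|_2^2=\Omega(mN)$. By Lemma~\ref{lem:convex}(1), $\|(x,S)\|_p^p\ge mL^p(1+\Omega(1/N))$.

In both cases $\|(x,S)\|_p\ge m^{1/p}L(1+\Omega(1/N))$. So an approximation with a suitable $\varepsilon=\Theta(1/N)$ decides satisfiability.
\end{proof}

\section{Algorithmic results}

Section~\ref{sec:radius} shows that a small average radius leaves few candidates for the optimal centroid. We use this for the exact algorithm in Section~\ref{sec:subexp} and for the approximation scheme in Section~\ref{sec:apx}.

\subsection{A fixed-parameter algorithm for the average radius}\label{sec:radius}

Complementing a column in all strings, including the centroid, preserves distances. We may therefore assume that each set $T_j=\{i: s_i[j]=1\}$ has at most $m/2$ elements. For an integer $r\ge1$, define the \emph{$r$-weight} of column $j$ by
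\[
w_r(j)=\sum_{i\in T_j}\bigl\lceil(|s_i|+r)^{p-1}\bigr\rceil .
\]
Up to a constant factor, this bounds how much a one in column $j$ can save for the strings in $T_j$, if the centroid has $r$ ones. An optimal centroid has a one there only if the saving pays for the loss on the other strings.

\begin{lemma}\label{lem:heavy}
Let $D\ge1$ be an integer with $\OPT\le Dm^{1/p}$, and let $s^*$ be an optimal centroid with $r\ge1$ ones. Then $r\le2D$. Moreover, if the columns are sorted by nonincreasing $r$-weight, with ties broken arbitrarily, then all ones of $s^*$ lie among the first
\[
R_r=\bigl\lfloor 2(p+1)\,r\,(10D/r)^p\bigr\rfloor
\]
columns.
\end{lemma}

\begin{proof}
Let $F$ be the set of ones of $s^*$, let $\delta_i=\hd(s^*,s_i)$, and let $z_i=|\{j\in F: s_i[j]=0\}|$. Then $z_i\le\min\{\delta_i,r\}$. Since $|T_j|\le m/2$, we have $\sum_iz_i\ge mr/2$. By convexity,
\[
mD^p\ge\sum_i\delta_i^p\ge\sum_iz_i^p\ge m(r/2)^p.
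\]
This shows that $r\le2D$. It also gives
\begin{equation}\label{eq:mass}
\sum_i\delta_i^{p-1}\ge\sum_iz_i^{p-1}\ge\frac1r\sum_iz_i^p\ge\frac{mr^{p-1}}{2^p}.
\end{equation}

Fix $j\in F$. Changing $s^*[j]$ to zero raises $\delta_i$ by one for $i\in T_j$ and lowers it by one for $i\notin T_j$. This does not improve $s^*$, so
\[
p\sum_{i\in T_j}(\delta_i+1)^{p-1}
\ge\sum_{i\in T_j}\bigl((\delta_i+1)^p-\delta_i^p\bigr)
\ge\sum_{i\notin T_j}\bigl(\delta_i^p-(\delta_i-1)^p\bigr)
\ge\sum_{i\notin T_j}\delta_i^{p-1}.
\]
The last step uses $(\delta_i-1)^p\le(\delta_i-1)\delta_i^{p-1}$. Adding $\sum_{i\in T_j}\delta_i^{p-1}$ to both ends yields
\[
(p+1)\sum_{i\in T_j}(\delta_i+1)^{p-1}\ge\sum_i\delta_i^{p-1}.
\]
For $i\in T_j$, the strings $s^*$ and $s_i$ share a one, so $\delta_i+1\le|s_i|+r$. With~\eqref{eq:mass} we conclude that
\begin{equation}\label{eq:heavy}
w_r(j)\ge\theta:=\frac{mr^{p-1}}{(p+1)2^p}\qquad\text{for every } j\in F.
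\end{equation}

It remains to bound the total weight. We use $\lceil x\rceil\le2x$ for $x\ge1$, then $|s_i|\le\delta_i+r$, and finally Minkowski's inequality with $r\le2D$:
\[
\sum_jw_r(j)\le2\sum_i|s_i|(|s_i|+r)^{p-1}\le2\sum_i(\delta_i+2r)^p\le2m(5D)^p.
\]
Hence at most $\lfloor2m(5D)^p/\theta\rfloor=R_r$ columns have weight at least $\theta$. These columns come first in the sorted order, and they include $F$ by~\eqref{eq:heavy}.
\end{proof}

\begin{theorem}\label{thm:list}
Fix a rational $p>1$. Given $S$ and an integer $D\ge1$, one can list $2^{O(D)}$ strings in $O^*(2^{O(D)})$ time such that, if $\OPT\le Dm^{1/p}$, the list contains every optimal centroid.
\end{theorem}

\begin{proof}
List the all-zero string. For each $r=1,\dots,2D$, sort the columns by $r$-weight, and list all strings with exactly $r$ ones that lie among the first $\min\{n,R_r\}$ columns. Since $p$ is rational, the weights and $R_r$ can be computed exactly by taking integer roots. Correctness follows from Lemma~\ref{lem:heavy}. As $(A/r)^r\le e^{A/e}$ for all $A,r>0$, the number of strings listed for $r$ is at most
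\[
\binom{R_r}{r}\le\Bigl(\frac{eR_r}{r}\Bigr)^{r}\le\bigl(2e(p+1)\bigr)^{r}\Bigl(\frac{10D}{r}\Bigr)^{pr}\le\bigl(2e(p+1)\bigr)^{2D}e^{10pD/e}=2^{O(D)}.\qedhere
\]
\end{proof}

The size of the list is optimal up to the constant in the exponent, since the two strings $0^{2D}$ and $1^{2D}$ have $\binom{2D}{D}$ optimal centroids. For integer $p$, testing each listed string solves \HDC{} in $O^*(2^{O(\rho)})$ time.

\subsection{A subexponential-time algorithm}\label{sec:subexp}

If $p$ is not an integer, then testing a candidate means comparing sums of radicals. We first check that the usual root separation bound makes this cheap enough.

\begin{lemma}\label{lem:compare}
Given $\delta\in\{0,\dots,n\}^m$, one can decide whether $\|\delta\|_p\le k$ in $O^*(2^{O(k^{p/(p+1)})})$ time.
\end{lemma}

\begin{proof}
Let $\lambda$ be the number of distinct positive entries of $\delta$. Then $\sum_i\delta_i^p\ge\lambda^{p+1}/(p+1)$, and we reject if this lower bound exceeds $k^p$. Otherwise $\lambda=O(k^{p/(p+1)})$.

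Write $p=a/b$ and $k=u/v$ with positive integers, and consider
\[
\alpha=v^a\Bigl(\sum_i\delta_i^p-k^p\Bigr)=v^a\sum_i(\delta_i^a)^{1/b}-(u^av^{ab-a})^{1/b}.
\]
This is an algebraic integer of degree at most $b^{\lambda+1}$. Its conjugates have absolute value at most $\Lambda=v^a(mn^p+k^p)$, and $\log\Lambda$ is polynomial in $|I|$. If $\alpha\ne0$, then the product of its conjugates is a nonzero integer, so $|\alpha|\ge\Lambda^{-b^{\lambda+1}}$. Computing the roots to $b^{\lambda+1}|I|^{O(1)}$ bits therefore determines the sign of $\alpha$.
\end{proof}

\begin{theorem}\label{thm:main}
For each fixed rational $p>1$, \HDC{} can be solved in time
\[
2^{O\left(k^{p/(p+1)}(\log k)^{1/(p+1)}\right)}\cdot|I|^{O(1)}.
\]
\end{theorem}

\begin{proof}
We run two procedures in parallel and stop as soon as one of them finishes. Each produces a family of distance vectors of actual strings, and the family contains a vector of norm at most $k$ if the instance has a solution.

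The first procedure is the dynamic program of~\cite{CHS}. It scans the columns from left to right and maintains the set of those vectors in $\{0,\dots,\lfloor k\rfloor\}^m$ that are distance vectors of a prefix of the centroid. It takes $O^*((k+1)^m)$ time. The second procedure is Theorem~\ref{thm:list} with $D=\lceil\rho\rceil$.

Let $m_0=(k/\log k)^{p/(p+1)}$. If $m\le m_0$, then $\log_2\bigl((k+1)^m\bigr)\le2m_0\log k=2\Phi(k)$. If $m>m_0$, then $\rho<k/m_0^{1/p}=\Phi(k)$. In either case we obtain a family within $O^*(2^{O(\Phi(k))})$ time. We test its members by Lemma~\ref{lem:compare}, which stays within the bound because $k^{p/(p+1)}\le\Phi(k)$.
\end{proof}

The proof of Lemma~\ref{lem:heavy} changes the number of ones, so it does not apply to committees. Here an adaptation of the method of~\cite{CHS} already matches Theorem~\ref{thm:comhard}.

\begin{proposition}\label{prop:comalg}
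\Com{} can be solved in $O^*(2^{O(k^{p/(p+1)}\log k)})$ time.
\end{proposition}

\begin{proof}
Let $K=k^{p/(p+1)}$. If $m\le K$, we use the dynamic program with an additional counter for the number of ones. Otherwise $\rho<K$, so every solution is within distance $K$ of some input string $s_i$, and we try all $i$.

Each nonconstant column contributes at least one to the sum of the distances, and this sum is at most $k^p$ for a solution. Hence we may reject if there are more than $k^p+2$ distinct columns. Equal columns are interchangeable, so it only matters how many columns of each kind are flipped in $s_i$. This leaves at most $(k^p+3)^K$ choices. In both cases we check the number of ones and apply Lemma~\ref{lem:compare}.
\end{proof}

\subsection{An efficient approximation scheme}\label{sec:apx}

We show that rounding a fractional centroid increases the average radius by only a constant. This rests on a moment bound of a familiar type (compare~\cite{Ahl}), which we prove for completeness.

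\begin{lemma}\label{lem:moment}
If $X$ is a sum of independent 0/1 random variables and $\mu=\E X$, then $(\E X^p)^{1/p}\le\mu+p-1$.
\end{lemma}

\begin{proof}
Write $X=\sum_jX_j$ and $\xi=(\E X^p)^{1/p}$. By independence, followed by the inequalities of Jensen and Minkowski,
\[
\xi^p=\sum_j\E[X_jX^{p-1}]=\sum_j\E[X_j]\,\E[(1+X-X_j)^{p-1}]\le\mu\,\E[(1+X)^{p-1}]\le\mu(1+\xi)^{p-1}.
\]
Bernoulli's inequality now gives $\mu\ge(1+\xi)\bigl(1-\frac1{1+\xi}\bigr)^p\ge1+\xi-p$.
\end{proof}

\begin{lemma}\label{lem:round}
In polynomial time one can find a string $x$ with $\|(x,S)\|_p\le\OPT+p\,m^{1/p}$.
\end{lemma}

\begin{proof}
For $q\in[0,1]^n$ let $\mu_i(q)=\sum_j|q_j-s_i[j]|$, which is affine on the cube. The function $q\mapsto\|\mu(q)\|_p$ is convex, has a polynomial Lipschitz constant, and can be evaluated to any precision in polynomial time. Its minimum is at most $\OPT$. The ellipsoid method~\cite{GLS} thus finds a rational $q\in[0,1]^n$ with $\|\mu(q)\|_p\le\OPT+1/2$.

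Set each $x[j]$ to one independently with probability $q_j$. Then $\hd(x,s_i)$ is a sum of independent 0/1 variables with mean $\mu_i(q)$. By Lemma~\ref{lem:moment} and Minkowski's inequality,
\[
\bigl(\E\|(x,S)\|_p^p\bigr)^{1/p}\le\OPT+\tfrac12+(p-1)m^{1/p}.
\]

To derandomize, compute rationals $\psi(0),\dots,\psi(n)$ with $|\psi(\ell)-\ell^p|\le2^{-p-1}/m$. For any fixed prefix of $x$, the distribution of each $\hd(x,s_i)$ can be computed exactly by convolution. So the method of conditional expectations applies to $\sum_i\psi(\hd(x,s_i))$. It yields a string whose sum of $p$th powers exceeds the expectation above by at most $2^{-p}$. This adds at most $1/2$ to the norm, and $1\le m^{1/p}$.
\end{proof}

\begin{theorem}\label{thm:eptas}
Fix a rational $p>1$. Given $S$ and $\varepsilon\in(0,1]$, one can find a string $x$ with $\|(x,S)\|_p\le(1+\varepsilon)\OPT$ in $O^*(2^{O(1/\varepsilon)})$ time.
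\end{theorem}

\begin{proof}
Take the list of Theorem~\ref{thm:list} for $D=\lceil3p/\varepsilon\rceil$, and add the string of Lemma~\ref{lem:round}. If $\OPT\le Dm^{1/p}$, then the list contains an optimal centroid. Otherwise $p\,m^{1/p}\le(\varepsilon/3)\OPT$, and the added string has norm at most $(1+\varepsilon/3)\OPT$. Every norm is either zero or at least one. Hence evaluation to $O(\log(1/\varepsilon))$ binary places selects a string within a factor $1+\varepsilon/3$ of the best one on the list. Finally, $(1+\varepsilon/3)^2\le1+\varepsilon$.
\end{proof}

By Proposition~\ref{prop:apxhard}, an exponent $O(\varepsilon^{-c})$ with $c<1$ would solve 3-SAT with $N$ clauses in $2^{O(N^{c'})}$ time for some $c'<1$.

\section{Conclusion and Outlook}

For every fixed rational $p>1$, the algorithm and the reduction for \HDC{} now meet at $k^{p/(p+1)}(\log k)^{1/(p+1)}$, and those for the committee variant meet at $k^{p/(p+1)}\log k$. Formally letting $p\to\infty$ gives $k$ and $k\log k$, the known exponents for binary \CS{} and for minimax committees.

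The main remaining question is whether Corollary~\ref{cor:transfer} has a converse: does a $2^{o(N)}$-time algorithm for 3-SAT give exponent $o(\Phi(k))$ for \HDC{}? By Theorem~\ref{thm:hard}, a positive answer would have to cover dense 0/1 systems. It would also be interesting to extend Theorem~\ref{thm:eptas} to committees and to find the right exponent for alphabets of unbounded size.

\begin{thebibliography}{99}\small

\bibitem{Ahl} T.~D. Ahle. Sharp and simple bounds for the raw moments of the binomial and Poisson distributions. \emph{Statist. Probab. Lett.} 182, 2022.

\bibitem{CNN} M.~Charikar, A.~Newman, and A.~Nikolov. Tight hardness results for minimizing discrepancy. \emph{SODA}, 2011.

\bibitem{CHS} J.~Chen, D.~Hermelin, and M.~Sorge. On computing centroids according to the $p$-norms of Hamming distance vectors. \emph{ESA}, 2019. arXiv:1807.06469.

\bibitem{CKSS} M.~Cygan, \L.~Kowalik, A.~Soca\l a, and K.~Sornat. Approximation and parameterized complexity of minimax approval voting. \emph{J. Artif. Intell. Res.} 63:495--513, 2018.

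\bibitem{CLPPS} M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. Lower bounds for approximation schemes for Closest String. \emph{SWAT}, 2016. arXiv:1509.05809.

\bibitem{Din} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54(3), 2007.

\bibitem{FH} N.~Fischer and M.~Habib. An optimal algorithm for binary Closest String. arXiv:2605.31417, 2026.

\bibitem{FL} M.~Frances and A.~Litman. On covering problems of codes. \emph{Theory Comput. Syst.} 30(2):113--119, 1997.

\bibitem{Gas} S.~Gaspers. Monotone local search with sample-dependent running times. arXiv:2611.01774, 2026.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63(4):512--530, 2001.

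\bibitem{KPW} D.~Knop, M.~Pilipczuk, and M.~Wrochna. Tight complexity lower bounds for integer linear programming with few constraints. \emph{STACS}, 2019. arXiv:1811.01296.

\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{LMW} M.~Li, B.~Ma, and L.~Wang. On the closest string and substring problems. \emph{J. ACM} 49(2):157--171, 2002.

\bibitem{Lin} B.~Lindstr\"om. On a combinatorial problem in number theory. \emph{Canad. Math. Bull.} 8:477--490, 1965.

\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM J. Comput.} 47(3):675--702, 2018.

\bibitem{MS} B.~Ma and X.~Sun. More efficient algorithms for closest string and substring problems. \emph{SIAM J. Comput.} 39(4):1432--1443, 2009.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43(3):425--440, 1991.

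\bibitem{RW} L.~Rohwedder and K.~W\k{e}grzycki. Fine-grained equivalence for problems related to integer linear programming. arXiv:2409.03675, 2024.

\bibitem{Siv} S.~N. Sivarajan. A generalization of the minisum and minimax voting methods. arXiv:1611.01364, 2016.

\bibitem{SSF} F.~Soheil, K.~Simonov, and T.~Friedrich. Binary $k$-center with missing entries: Structure leads to tractability. arXiv:2503.01445, 2025.

\bibitem{Tov} C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Appl. Math.} 8(1):85--89, 1984.

\end{thebibliography}
\end{document}
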